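\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bM{\mathbb{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\sfm{{\sf m}}
\newcommand\sfk{{\sf k}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Fully nonlinear equations measurable in time]
{Fully nonlinear parabolic equations measurable in time in Sobolev and mixed-norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex fully nonlinear parabolic equations that are merely measurable in time and almost VMO in space. In every dimension we prove interior estimates in $W^{1,2}_p$ for some $p>3$ and in $L_s(W^2_2)$ for all finite $s$, and we construct strong solutions. In two space dimensions this gives unique solvability in $W^{1,2}_p$ for a range of $p>d+1$, which answers in the plane a question of Dong, Krylov, and Li.
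\end{abstract}

\maketitle

\section{Introduction}

Our aim is to obtain second derivative estimates and strong solutions for
\begin{equation}\label{eq}
\partial_tu=F(D^2u,t,x)+f(t,x)
\end{equation}
when $F$ is convex and uniformly elliptic in its first argument, has small mean oscillation in $x$, and is only measurable in $t$. The main example is Bellman's operator $F(M,t,x)=\sup_\alpha a^{ij}(\alpha,t,x)M_{ij}$. In control problems its coefficients have no reason to be regular in time.

For {\em linear\/} equations, regularity in time is known to be unnecessary. Krylov \cite{Kr07} proved $W^{1,2}_p$-solvability with coefficients measurable in $t$ and VMO in $x$ by estimating the sharp function of $D^2u$. Dong, Krylov, and Li \cite{DKL} developed this method for convex fully nonlinear parabolic equations, and Dong and Krylov \cite{DK} extended it to weighted and mixed norms. Both papers require small mean oscillation in $t$ as well as in $x$. The reason is that they treat the frozen equation by the Evans--Krylov theorem, whose proof differentiates the equation in time. The introduction of \cite{DKL} asks whether operators only measurable in $t$ can be treated, and calls this ``an extremely challenging problem''.

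We write $z=(t,x)\in\bR\times\bR^d$, and $Du$, $D^2u$ are the gradient and the Hessian in $x$. By $\bS$ we denote the symmetric $d\times d$ matrices with the operator norm, and by $\bS_\delta$, $0<\delta<1$, those with spectrum in $[\delta,\delta^{-1}]$. A {\em cylinder\/} of radius $r$ is a set
$$
Q_r(z)=(t-r^2,t+r^2)\times B_r(x).
$$
We put $Q_r=Q_r(0)$, and $cQ=Q_{cr}(z)$ if $Q=Q_r(z)$.

Under Assumption \ref{ass}, in any dimension and for any ellipticity constant $\delta$, we find $p_0=p_0(d,\delta)>3$ such that
$$
\|u\|_{W^{1,2}_p(Q_1)}+\Big(\int_{-1}^1\|D^2u(t,\cdot)\|_{L_2(B_1)}^s\,dt\Big)^{1/s}
\le N\|f\|_{L_q(Q_2)}+N\sup_{Q_2}|u|
$$
for $3\le p\le p_0$, $2<s<\infty$, $q\ge\max(p,s)$, and $q>d+1$. See Theorems \ref{thmLp} and \ref{thmmixed}. As a consequence, the Dirichlet problem has a strong solution in every dimension (Theorem \ref{thmD}). When $d=2$, the number $3$ is the Aleksandrov exponent $d+1$, and we may take $q=p\in(3,p_0]$. We then get the nonlinear counterpart of the theorem of \cite{Kr07}: for each $f\in L_p$ the Cauchy problem has a unique solution in $W^{1,2}_p$ (Theorem \ref{thmC}). Thus the question of \cite{DKL} has a positive answer in the plane for these $p$. We make no claim for $p>p_0$, we do not estimate second derivatives up to a lateral boundary, and we prove uniqueness only for $d\le2$.

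The proofs rest on the main idea of \cite{DK}, which is to combine F.-H. Lin's estimate \cite{Lin} with a local weighted Fefferman--Stein theorem. In that theorem the function may be replaced on each cube by a majorant, a device introduced in \cite{Kr09}. This freedom lets us work without a H\"older estimate for the Hessian in the frozen equation. We need only two facts about that equation. Its solutions are semiconvex in $x$. Moreover, a convex solution whose Hessian has rank at most one is essentially one-dimensional, and so has a bounded Hessian. These facts imply that, in weighted $L_p$-spaces, {\em the whole Hessian is controlled by the positive part of its second largest eigenvalue\/} (Theorem \ref{thmcrit}). We estimate that eigenvalue by two null Lagrangians. They have degrees three and two, which explains our exponents.

Several other ingredients are borrowed. Approximation by compactness and the use of averages of a solution as supersolutions are standard for convex equations; see \cite{CC}. The rank-one step is a simple constant rank theorem; compare \cite{BG} and, for the use of the weak Harnack inequality, \cite{SW}. The null Lagrangians are classical, as is the reduction of one-dimensional equations to divergence form. Mixed norms are obtained, as in \cite{DK}, by the extrapolation idea of Rubio de Francia \cite{RdF}.

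The $W^{1,2}_p$-theory of convex equations with continuous dependence on $(t,x)$ is due to Wang \cite{Wa} and to Crandall, Kocan, and \'Swi\k{e}ch \cite{CKS}. For operators measurable in $t$, the earlier results known to us are of a different kind. Kovats \cite{Ko} applied Bernstein's method to pure second derivatives for concave $F(D^2u,t)$; our semiconvexity bound is of this nature. Dong and Krylov \cite{DK13} found Sobolev solutions of equations with a cut-off, with bounds that grow with the cut-off parameter. Krylov \cite{Kr18} constructed viscosity solutions of class $C^{1+\alpha}$. Lin's estimate needs no regularity of the operator, but it gives only a small exponent of integrability; see \cite{Sen} for recent bounds on that exponent.

Section \ref{sec2} collects the known results that we use. Section \ref{sec3} contains the one-sided mean oscillation estimates, and Section \ref{sec4} turns them into weighted estimates. The a priori estimates stated above are proved in Section \ref{sec5}, and solvability in Section \ref{sec6}.

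\section{Linear estimates and sharp functions}\label{sec2}

Let $(h)_Q$ be the average of $h$ over $Q$, let $\bM$ be the maximal operator over all cylinders containing a given point, and put $\bM_sh=(\bM|h|^s)^{1/s}$. The classes $A_p$ on $\bR^{d+1}$ are defined by means of cylinders, and $w(Q)=\int_Qw\,dz$. The basic facts about weights that we use are in \cite{Gr}.

Set $\cP(M)=\min_{a\in\bS_\delta}a^{ij}M_{ij}$. A measurable function $H(M,z)$ is called {\em $\delta$-elliptic\/} if
$$
H(M,z)-H(M',z)\ge\cP(M-M')\quad\text{for all }M,M',z.
$$
For measurable $M(z)$ and $M'(z)$ we then have $H(M,z)-H(M',z)=a^{ij}(M-M')_{ij}$ with a measurable $\bS_\delta$-valued $a$. A {\em supersolution\/} will mean a continuous viscosity solution of $\partial_tv\ge\cP(D^2v)$.

We use the parabolic Poincar\'e inequality. If $Q$ has radius $r$, $s\ge1$, and $u\in W^{1,2}_s(Q)$, then for some affine function $\ell(x)$
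\begin{equation}\label{poinc}
\|u-\ell\|_{L_s(Q)}+r\|Du-D\ell\|_{L_s(Q)}\le Nr^2\big\||\partial_tu|+|D^2u|\big\|_{L_s(Q)}.
\end{equation}

The next two lemmas contain the Krylov--Safonov estimates, the local maximum principle, the parabolic form of Lin's estimate, and the stability of viscosity inequalities. See \cite{Kr87,Wa,CKS} and \cite[Lemma 5.5]{DKL}. In them $\alpha,\gamma\in(0,1)$ depend only on $d$ and $\delta$.

\begin{lemma}\label{lin}
Let $0<r<R$, $u\in W^{1,2}_{d+1}(Q_R)$, and $g=\partial_tu-a^{ij}D_{ij}u$, where $a$ is measurable and $\bS_\delta$-valued. Then, with $N=N(d,\delta,r,R)$,
$$
\|u\|_{C^\alpha(Q_r)}+\|D^2u\|_{L_\gamma(Q_r)}\le N\|u\|_{L_1(Q_R)}+N\|g\|_{L_{d+1}(Q_R)}.
$$
\end{lemma}

\begin{lemma}\label{super}
{\rm(i)} A locally uniform limit of supersolutions is a supersolution. So is a locally uniform limit of functions $u_n\in W^{1,2}_{d+1}$ such that $\partial_tu_n\ge\cP(D^2u_n)-g_n$ with $g_n\to0$ in $L_{d+1}$.

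{\rm(ii)} Let $v$ be a supersolution in $Q_6$. Then $\sup_{Q_1}v^-\le N\|v\|_{L_1(Q_2)}$. If $v\ge0$, then also
$$
\|v\|_{L_\gamma(Q_4)}\le N\inf_{(25,30)\times B_1}v.
$$
Here $N=N(d,\delta)$.
\end{lemma}

A {\em dyadic cube\/} of side $2^{-n}$ is a set $z+[0,4^{-n})\times[0,2^{-n})^d$ with $z\in4^{-n}\mathbb Z\times2^{-n}\mathbb Z^d$. The following is Lemma 2.8 and Corollary 2.9 of \cite{DK}, with the exponent $\gamma$ there equal to $1$.

\begin{lemma}\label{FS}
Let $p>1$ and $w\in A_p$ with $[w]_p\le K_0$. Let $0\le h\le V$, where $V$ is locally integrable and its averages over the dyadic cubes containing any fixed point tend to zero as the side tends to infinity. Suppose that on each dyadic cube $C$ there is a measurable $h^C$ such that $h\le h^C\le V$ and
$$
|C|^{-2}\int_C\int_C|h^C(z)-h^C(z')|\,dz\,dz'\le g\quad\text{on }C.
$$
Then
$$
\|h\|_{L_p(w)}\le N\|\bM V\|_{L_p(w)}^{1-\beta/p}\|g\|_{L_p(w)}^{\beta/p},
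$$
where $\beta\in(0,1]$ and $N$ depend only on $d$, $p$, and $K_0$.
\end{lemma}

\section{One-sided mean oscillation estimates}\label{sec3}

\begin{assumption}[$\theta$]\label{ass}
(i) The function $F(M,t,x)$ is defined on $\bS\times\bR^{d+1}$, is $\delta$-elliptic and convex in $M$, and $F(0,t,x)=0$.

(ii) There is $R_0\in(0,1]$ such that, for each cylinder $I\times B$ of radius at most $R_0$,
$$
\int_I\int_B\int_B\sup_{M\ne0}\frac{|F(M,t,x)-F(M,t,y)|}{|M|}\,dx\,dy\,dt\le\theta|I|\,|B|^2.
$$
\end{assumption}

For Bellman's operator, (ii) holds with any $\theta>0$ if the coefficients are uniformly continuous in $x$, uniformly in $(\alpha,t)$. Nothing is required of their dependence on $t$.

For a cylinder $Q=I\times B$ define
$$
\bar F_Q(M,t)=\frac1{|B|}\int_BF(M,t,y)\,dy,\qquad
\omega_Q(t,x)=\sup_{M\ne0}\frac{|F(M,t,x)-\bar F_Q(M,t)|}{|M|}.
$$
Then $\bar F_Q$ satisfies (i) and $\omega_Q\le N(d,\delta)$. Condition (ii) gives $(\omega_Q)_Q\le\theta$ for radii at most $R_0$.

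Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $M\in\bS$, and put
$$
\sfm(M)=\max(-\lambda_d,0),\qquad \sfk(M)=\max(\lambda_2,0),
$$
with $\sfk=0$ if $d=1$. These functions are Lipschitz, and $\sfm+\sfk$ vanishes exactly on the nonnegative matrices of rank at most one. Throughout, $\sigma=3/2$.

We first show that Hessians converge strongly, even if the operators oscillate in time.

\begin{lemma}\label{conv}
Let $u_n\in W^{1,2}_{d+1}(Q)$ be bounded in $W^{1,2}_\sigma(Q)$ and converge uniformly to $v$ in a cylinder $Q$. Suppose that $\partial_tu_n=H_n(D^2u_n,z)$, where the $H_n$ are $\delta$-elliptic and
$$
H_n(M,t,x)=c_n(M,t)+G_n(M,t,x).
$$
Assume that, for each $M$, the functions $c_n(M,\cdot)$ are uniformly bounded and $G_n(M,\cdot)\to G(M,\cdot)$ in $L_{d+1}(Q)$, where $G$ is Lipschitz in $M$ uniformly in $z$. Then $D^2u_n\to D^2v$ in $L_1(Q)$.
\end{lemma}

\begin{proof}
We have $v\in W^{1,2}_\sigma(Q)$. Almost every $z_0\in Q$ is a Lebesgue point of $\partial_tv$ and $D^2v$, and an $L_{d+1}$-Lebesgue point of $G(M,\cdot)$ for all $M$. We claim that at such a point, with $M=D^2v(z_0)$,
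\begin{equation}\label{claim}
\lim_{r\to0}\limsup_{n\to\infty}\big(|D^2u_n-M|^\gamma\big)_{Q_r(z_0)}=0.
\end{equation}

Let $z_0=0$. If \eqref{claim} fails, there are $\eta>0$, $r_j\to0$, and $n_j$ such that the average in \eqref{claim} exceeds $\eta$ for $r=r_j$, $n=n_j$. We may take $n_j$ so large that
$$
\sup_Q|u_{n_j}-v|\le r_j^3,\qquad \big(|G_{n_j}(M,\cdot)-G(M,\cdot)|^{d+1}\big)_{Q_{3r_j}}\le1/j.
$$
By \eqref{poinc}, there are quadratic polynomials $\pi_j(x)$ with $D^2\pi_j=M$ and
$$
\big(|v-\pi_j-t\,\partial_tv(0)|\big)_{Q_{3r_j}}=o(r_j^2).
$$
Define $W_j$ on $Q_3$ by
$$
r_j^2W_j(t/r_j^2,x/r_j)=u_{n_j}(t,x)-\pi_j(x)-\int_0^t\big[c_{n_j}(M,\tau)+G(M,0)\big]\,d\tau.
$$
Then $\partial_tW_j=a_j^{kl}D_{kl}W_j+g_j$, where $a_j$ is $\bS_\delta$-valued and $g_j$ is the rescaling of $G_{n_j}(M,\cdot)-G(M,0)$. Hence $g_j\to0$ in $L_{d+1}(Q_3)$. Also, $W_j-b_j\to0$ in $L_1(Q_3)$, where the $b_j=b_j(t)$ are uniformly Lipschitz and $b_j(0)=0$.

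By Lemma \ref{lin}, a subsequence of $W_j$ converges uniformly in $Q_2$ to a function $b(t)$ with $b(0)=0$. By Lemma \ref{super} (i), both $b$ and $-b$ are supersolutions. So $b$ is constant, and $b=0$. Now Lemma \ref{lin} gives $D^2W_j\to0$ in $L_\gamma(Q_1)$ along the subsequence. This contradiction proves \eqref{claim}.

Fix $\varepsilon>0$. By \eqref{claim} and Vitali's theorem, $Q$ is covered, up to a set of measure $\varepsilon$, by finitely many disjoint cylinders on each of which the upper limit of the averages of $|D^2u_n-D^2v|^\gamma$ is at most $\varepsilon$. Thus $D^2u_n\to D^2v$ in measure. The bound in $L_\sigma$ gives convergence in $L_1$.
\end{proof}

The next lemma takes the place of the Evans--Krylov theorem.

\begin{lemma}\label{limit}
There is $N_0=N_0(d,\delta)$ with the following property. Let $F_n$ satisfy Assumption \ref{ass} {\rm(i)}, and let $\bar F_n$, $\omega_n$ correspond to $F_n$ and $Q_8$. Suppose that $u_n\in W^{1,2}_{d+1}(Q_8)$, $\partial_tu_n=F_n(D^2u_n,z)+f_n$, and
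$$
(|D^2u_n|^\sigma)_{Q_8}\le1,\qquad \|f_n\|_{L_{d+1}(Q_8)}+(\omega_n)_{Q_8}\to0.
$$
Then a subsequence of $D^2u_n$ converges in $L_1(Q_7)$ to a Hessian $D^2v$ such that

{\rm(a)} $\sfm(D^2v)\le N_0$ a.e. in $Q_1$;

{\rm(b)} if $(\sfm+\sfk)(D^2v)=0$ a.e. in $Q_7$, then $|D^2v|\le N_0$ a.e. in $Q_1$.
\end{lemma}

\begin{proof}
{\em Step 1. The limit.} Since the $\omega_n$ are bounded, they tend to zero in every $L_s(Q_8)$, $s<\infty$. We have $|\partial_tu_n|\le N|D^2u_n|+|f_n|$. By \eqref{poinc} and Lemma \ref{lin}, after subtracting affine functions of $x$ and passing to a subsequence, $u_n\to v$ uniformly in $Q_7$ and
$$
\sup_{Q_7}|v|+\|v\|_{W^{1,2}_\sigma(Q_7)}\le N(d,\delta).
$$
Lemma \ref{conv}, with $c_n=\bar F_n$ and $G=0$, shows that $D^2u_n\to D^2v$ in $L_1(Q_7)$.

We may also assume that $\bar F_n(M,\cdot)\to\bar F(M,\cdot)$ weakly$^*$ in $L_\infty$ for all $M$, where $\bar F$ is $\delta$-elliptic and $\bar F(0,t)=0$. Approximating $D^2v$ by simple functions, we see that $\bar F_n(D^2v,t)\to\bar F(D^2v,t)$ weakly in $L_1(Q_7)$. Since $\partial_tu_n-\bar F_n(D^2v,t)\to0$ in $L_1(Q_7)$, we obtain
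\begin{equation}\label{limeq}
\partial_tv=\bar F(D^2v,t)\quad\text{a.e. in }Q_7.
\end{equation}

{\em Step 2. Second differences.} Take a probability density $\mu\in C_0^\infty(B_1)$ and let $\phi_n=u_n*\mu$, with convolution in $x$. In $Q_6$ we have $|D^2\phi_n|\le N_\mu$, with $N_\mu$ independent of $n$. Put
$$
e_n(t)=\sup\mu\int_{B_8}\big(\omega_n|D^2u_n|+|f_n|\big)(t,y)\,dy.
$$
By H\"older's inequality, $e_n\to0$ in $L_1$. Jensen's inequality gives
$$
\partial_t\phi_n\ge\bar F_n(D^2\phi_n,t)-e_n\ge F_n(D^2\phi_n,z)-N_\mu\omega_n-e_n.
$$
Therefore $\psi_n=\phi_n-u_n+\int_0^te_n\,d\tau$ satisfies
$$
\partial_t\psi_n\ge\cP(D^2\psi_n)-N_\mu\omega_n-|f_n|.
$$
By Lemma \ref{super} (i), $v*\mu-v$ is a supersolution in $Q_6$. Let $\mu$ tend to the mean of the unit masses at $h$ and $-h$, where $|h|<1$. It follows that
$$
\Delta_hv(t,x):=v(t,x+h)+v(t,x-h)-2v(t,x)
$$
is a supersolution in $Q_6$. Since $\|\Delta_hv\|_{L_1(Q_2)}\le N|h|^2$, Lemma \ref{super} (ii) gives $\Delta_hv\ge-N|h|^2$ in $Q_1$. This proves (a).

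{\em Step 3. Reduction to one dimension.} Assume the hypothesis of (b). Then $v$ is convex in $x$, so $\Delta_hv\ge0$. For a unit vector $e$ write $v_{ee}=e^ie^jD_{ij}v$. As $\tau\to0$, the functions $\tau^{-2}\Delta_{\tau e}v$ tend to $v_{ee}$ in $L_1(Q_6)$, and a.e. along a subsequence. Hence Lemma \ref{super} (ii) yields
$$
\|v_{ee}\|_{L_\gamma(Q_4)}\le Nv_{ee}(z)\quad\text{for a.e. }z\in(25,30)\times B_1.
$$
Using a countable dense set of directions, we find one point $z$ at which this holds for all $e$ and $D^2v(z)$ has rank at most one. After a rotation, $v_{ee}(z)=0$ for all $e\perp e_1$. Then $v_{ee}=0$ a.e. in $Q_4$ for each such $e$. Since $D^2v\ge0$, we get
$$
D^2v=(D_{11}v)\,e_1\otimes e_1\quad\text{a.e. in }Q_4.
$$
In particular, $D_{11}v$ is independent of $x'=(x_2,\dots,x_d)$ there.

Let $\phi(t,x_1)$ be the average of $v$ over $|x'|<1$, with $\phi=v$ if $d=1$. Below, primes on functions denote derivatives in $x_1$. On $(-16,16)\times(-3,3)$ we have $\phi''=D_{11}v\ge0$ and, by \eqref{limeq},
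\begin{equation}\label{oned}
\partial_t\phi=\bar F(\phi''e_1\otimes e_1,t).
\end{equation}

{\em Step 4. The one-dimensional estimate.} Since $\phi$ is bounded and convex in $x_1$, we have $|\phi'|\le N$ for $|x_1|\le11/4$. By \eqref{oned}, $\delta\phi''\le\partial_t\phi\le\delta^{-1}\phi''$, and these inequalities survive mollification. Take $\zeta\in C_0^\infty((-16,16)\times(-5/2,5/2))$ equal to $1$ on $(-9,9)\times(-2,2)$. For the mollified $\phi$,
$$
\delta\int\zeta^2(\phi'')^2\le\int\zeta^2\phi''\partial_t\phi
=\int\zeta\,\partial_t\zeta\,(\phi')^2-2\int\zeta\zeta'\phi'\partial_t\phi\le N.
$$
Thus the norm of $\phi$ in $W^{1,2}_2((-9,9)\times(-2,2))$ is at most $N$.

For small $h>0$ put $\psi=h^{-1}(\phi(t,x_1+h)-\phi(t,x_1))$. By \eqref{oned}, $\partial_t\psi=a\psi''$ with a measurable $a\in[\delta,\delta^{-1}]$. So $y=\psi'$ is a weak solution of the divergence form equation $\partial_ty=(ay')'$. The De Giorgi--Nash--Moser estimate gives
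$$
\sup_{(-1,1)^2}|y|\le N\|y\|_{L_2((-4,4)\times(-3/2,3/2))}\le N.
$$
Letting $h\to0$ proves (b).
\end{proof}

From now on $\sfm$ and $\sfk$ stand for $\sfm(D^2u)$ and $\sfk(D^2u)$.

\begin{lemma}\label{osc}
For each $\varepsilon>0$ there are $\theta>0$ and $N_\varepsilon$, depending only on $d,\delta,\varepsilon$, such that the following holds under Assumption \ref{ass} $(\theta)$. Let $8Q$ have radius at most $R_0$, and let $u\in W^{1,2}_{d+1}(8Q)$ satisfy \eqref{eq}. Put
$$
A=(|D^2u|^\sigma)_{8Q}^{1/\sigma},\qquad B=(|f|^{d+1})_{8Q}^{1/(d+1)}.
$$
Then
\begin{align}
\big((\sfm-N_0A)^+\big)_Q&\le\varepsilon A+N_\varepsilon B,\label{osc1}\\
\big((|D^2u|-N_0A)^+\big)_Q&\le\varepsilon A+N_\varepsilon B+N_\varepsilon(\sfm+\sfk)_{8Q}.\label{osc2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that one of the inequalities fails with $\theta=1/n$ and $N_\varepsilon=n$, for each $n$. Then $A>0$. A translation, a parabolic dilation, and the replacement of $u$, $F(M,z)$ by $u/A$, $F(AM,z)/A$ reduce the situation to $Q=Q_1$ and $A=1$. These operations preserve Assumption \ref{ass} (i) and the average of $\omega_{8Q}$.

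The left-hand sides are now at most $N(d)$. Hence $B\to0$, and in the case of \eqref{osc2} also $(\sfm+\sfk)_{Q_8}\to0$. By Lemma \ref{limit}, the left-hand side in question tends to zero along a subsequence. But it exceeds $\varepsilon$.
\end{proof}

\section{Weighted estimates}\label{sec4}

In this section $p\ge2$, $w\in A_{p/\sigma}$, and $[w]_{p/\sigma}\le K_0$. The function $u\in W^{1,2}_{d+1}(Q_2)$ satisfies \eqref{eq}, and $D^2u\in L_p(Q_2,w)$. We put
$$
\Phi=\bM_{d+1}(fI_{Q_2}).
$$
For a cylinder $Q\subset Q_2$ of radius $r$ we write
$$
\|h\|_Q=\|h\|_{L_p(Q,w)},\qquad E(Q)=\|\Phi\|_Q+r^{-2}w(Q)^{1/p}\sup_Q|u|.
$$
We call $Q$ {\em admissible\/} if $2Q\subset Q_2$ and $2r\le R_0$.

\begin{lemma}\label{wl}
For each $\varepsilon>0$ there are $\theta>0$ and $N_\varepsilon$, depending only on $d,\delta,p,K_0,\varepsilon$, such that under Assumption \ref{ass} $(\theta)$, for all admissible $Q$,
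\begin{align}
\|\sfm\|_Q&\le\varepsilon\|D^2u\|_{2Q}+N_\varepsilon E(2Q),\label{w1}\\
\|D^2u\|_Q&\le\varepsilon\|D^2u\|_{2Q}+N_\varepsilon\big(\|\sfm+\sfk\|_{2Q}+E(2Q)\big).\label{w2}
\end{align}
\end{lemma}

\begin{proof}
By scaling we may assume that $Q=Q_1$, that the oscillation condition holds on all cylinders in $Q_2$, and that $\Phi\ge\bM_{d+1}(fI_{Q_2})$. Cover $Q_1$ by $N(d)$ dyadic cubes $C_0\subset Q_{3/2}$ of a fixed side depending only on $d$. We choose this side so small that each dyadic $C\subset C_0$ lies in a cylinder $Q^C$ with $|Q^C|\le N|C|$ and $8Q^C\subset Q_2$. It suffices to estimate the norms over one $C_0$.

For \eqref{w1} take $h=\sfm I_{C_0}$ and $Y=0$. For \eqref{w2} take $h=|D^2u|I_{C_0}$ and $Y=(\sfm+\sfk)I_{Q_2}$. In both cases put
$$
H=\bM_\sigma(D^2u\,I_{Q_2}),\qquad V=(1+N_0)H.
$$
The weighted maximal theorem gives
\begin{equation}\label{max}
\|H\|_{L_p(w)}+\|\bM V\|_{L_p(w)}\le N\|D^2u\|_{Q_2}.
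\end{equation}
The averages of $V$ over large cubes tend to zero, since $V$ is locally integrable and vanishes at infinity.

Let $\eta\in(0,1)$, and take $\theta$ from Lemma \ref{osc} with $\eta$ in place of $\varepsilon$. For a dyadic $C\subset C_0$, let $A_C$ be the number $A$ of that lemma for the cylinder $Q^C$, and set
$$
h^C=\max(h,N_0A_C)=N_0A_C+(h-N_0A_C)^+.
$$
Then $h\le h^C\le V$ a.e. on $C$. By Lemma \ref{osc}, the double average of $|h^C(z)-h^C(z')|$ is at most $N\eta H+N_\eta(\Phi+\bM Y)$ at every point of $C$.

For all other dyadic cubes set $h^C=h$. The double average is zero if $C\cap C_0=\emptyset$. If $C\supset C_0$, it is at most $2(h)_{C_0}|C_0|/|C|$. Thus Lemma \ref{FS} applies with
$$
g=N\eta H+N_\eta(\Phi I_{Q_2}+\bM Y)+N(|D^2u|)_{C_0}\bM I_{C_0}.
$$
Interpolating $L_1$ between $L_\sigma$ and $L_\gamma$ and using Lemma \ref{lin}, we get
$$
(|D^2u|)_{C_0}\le N\eta\inf_{C_0}H+N_\eta\Big(\sup_{Q_2}|u|+\inf_{C_0}\Phi\Big).
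$$
Since $\|\bM I_{C_0}\|_{L_p(w)}\le Nw(C_0)^{1/p}$, it follows from this and \eqref{max} that
$$
\|g\|_{L_p(w)}\le N\eta\|D^2u\|_{Q_2}+N_\eta\big(\|Y\|_{Q_2}+E(Q_2)\big).
$$
Now Lemma \ref{FS}, \eqref{max}, and Young's inequality yield
$$
\|h\|_{L_p(w)}\le N\eta^{\beta/p}\|D^2u\|_{Q_2}+N_\eta\big(\|Y\|_{Q_2}+E(Q_2)\big).
$$
Here $N$ is independent of $\eta$, so we finish by taking $\eta$ small.
\end{proof}

To absorb the small terms we use a standard covering argument.

\begin{lemma}\label{absorb}
There is $\varepsilon_d>0$, depending only on $d$, with the following property. Let $Q^0$ be an admissible cylinder of radius $R$. Suppose that
$$
\|D^2u\|_Q\le\varepsilon_d\|D^2u\|_{8Q}+(R/r)^2\Gamma
$$
for every cylinder $Q$ of radius $r$ with $16Q\subset2Q^0$. Then $\|D^2u\|_{Q^0}\le N(d)\Gamma$.
\end{lemma}

\begin{proof}
Let $\Sigma<\infty$ be the supremum of $(r/R)^2\|D^2u\|_Q$ over these $Q$. Each $8Q$ is covered by $N(d)$ cylinders $Q'$ of radius $r/4$ with $16Q'\subset16Q$. Hence $\Sigma\le N(d)\varepsilon_d\Sigma+\Gamma$, and $\Sigma\le2\Gamma$ if $\varepsilon_d$ is small. Finally, cover $Q^0$ by $N(d)$ cylinders of radius $R/32$ centered in $Q^0$.
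\end{proof}

\begin{theorem}\label{thmcrit}
There are $\theta>0$ and $N$, depending only on $d,\delta,p,K_0$, such that under Assumption \ref{ass} $(\theta)$, for every admissible $Q^0$,
$$
\|D^2u\|_{Q^0}\le N\|\sfk\|_{2Q^0}+NE(2Q^0).
$$
\end{theorem}

\begin{proof}
Let $16Q\subset2Q^0$. Apply \eqref{w2} to $Q$ with $\varepsilon=\varepsilon_d/2$, and call the resulting constant $N_1$. Then apply \eqref{w1} to $2Q$ with $\varepsilon=\varepsilon_d/(2N_1)$. We obtain the hypothesis of Lemma \ref{absorb} with $\Gamma=N\|\sfk\|_{2Q^0}+NE(2Q^0)$.
\end{proof}

\begin{remark}
If $p>d+1$ and $w\in A_{p/(d+1)}$, then $\|\Phi\|_{Q_2}\le N\|f\|_{Q_2}$. For $d=1$ we have $\sfk=0$, so Theorem \ref{thmcrit} is already a weighted $W^{1,2}_p$-estimate for all $p>2$.
\end{remark}

It remains to estimate $\sfk$. We can do this in two cases:
\begin{equation}\label{cases}
\text{(I)}\ \ p=3,\ w=1;\qquad\qquad\text{(II)}\ \ p=2,\ w=w(t).
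\end{equation}

\begin{lemma}\label{null}
Let Assumption \ref{ass} {\rm(i)} hold. In cases \eqref{cases}, for each $\varepsilon>0$ and each admissible $Q$,
$$
\|\sfk\|_Q\le\varepsilon\|D^2u\|_{2Q}+N(d,\delta,\varepsilon)\big(\|\sfm\|_{2Q}+E(2Q)\big).
$$
\end{lemma}

\begin{proof}
We may assume that $d\ge2$ and $Q=Q_1$. Let $S(M)=\sum_{i<j}\lambda_i\lambda_j$. For smooth $U$, the matrix $S^{ij}=\delta^{ij}\Delta U-D_{ij}U$ is divergence free, and $S^{ij}D_{ij}U=2S(D^2U)$. If $U$ has compact support, integration by parts gives
$$
\int S(D^2U)\,dx=0,\qquad\frac d{dt}\int US(D^2U)\,dx=3\int\partial_tU\,S(D^2U)\,dx.
$$
Consequently,
\begin{equation}\label{ident}
\int S(D^2U)\,dx=0\quad\text{for a.e. }t,\qquad\iint\partial_tU\,S(D^2U)\,dx\,dt=0.
\end{equation}
By density these identities hold for compactly supported $U$ in $W^{1,2}_2$ and $W^{1,2}_3$, respectively.

Let $M=D^2u$, and let $M^+$ be its positive part. We have
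$$
|S(M)-S(M^+)|\le N|M|\sfm,\qquad \sfk^2\le S(M^+)\le N|M|^2.
$$
The equation gives
$$
\partial_tu\ge\cP(M)-|f|\ge\delta\sfk-N\sfm-|f|,\qquad|\partial_tu|\le N|M|+|f|.
$$
Therefore
\begin{equation}\label{point}
S(M)\ge\sfk^2-N|M|\sfm,\qquad\partial_tu\,S(M)\ge\delta\sfk^3-N|M|^2(\sfm+|f|).
\end{equation}

Take $\zeta\in C_0^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. For $U=\zeta u$ and $J=|Du|+|u|$ we have
$$
|D^2U-\zeta D^2u|+|\partial_tU-\zeta\partial_tu|\le NJ.
$$
In case (I) we combine the second relations in \eqref{ident} and \eqref{point}. In case (II) we combine the first ones, multiply by $w(t)$, and integrate in $t$. In both cases we find that
$$
\int_{Q_1}\sfk^pw\,dz\le N\int_{Q_2}\big(|D^2u|+J+|f|\big)^{p-1}\big(\sfm+J+|f|\big)w\,dz.
$$
By H\"older's and Young's inequalities,
$$
\|\sfk\|_{Q_1}\le(\varepsilon/2)\|D^2u\|_{Q_2}+N_\varepsilon\|\sfm+J+|f|\|_{Q_2}.
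$$
Now $|f|\le\Phi$ a.e. Since $w$ is independent of $x$, interpolation on each time slice gives $\|J\|_{Q_2}\le\eta\|D^2u\|_{Q_2}+N_\eta E(Q_2)$ for any $\eta>0$. Taking $\eta$ small completes the proof.
\end{proof}

\begin{theorem}\label{thmw}
In cases \eqref{cases} there are $\theta>0$ and $N$, depending only on $d,\delta,K_0$, such that under Assumption \ref{ass} $(\theta)$ we have $\|D^2u\|_{Q^0}\le NE(2Q^0)$ for every admissible $Q^0$.
\end{theorem}

\begin{proof}
Let $16Q\subset2Q^0$ and $\varepsilon=\varepsilon_d/3$. Apply \eqref{w2} to $Q$ with this $\varepsilon$, and call the constant $N_1$. Apply Lemma \ref{null} to $2Q$ with $\varepsilon/N_1$, and call the constant $N_2$. Finally, apply \eqref{w1} to $4Q$ with $\varepsilon/(N_1(1+N_2))$. Let $\theta$ be the smaller of the two values required by Lemma \ref{wl}. Then
$$
\|D^2u\|_Q\le\varepsilon_d\|D^2u\|_{8Q}+NE(8Q),
$$
and Lemma \ref{absorb} applies with $\Gamma=NE(2Q^0)$.
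\end{proof}

\section{Sobolev and mixed-norm estimates}\label{sec5}

\begin{theorem}\label{thmLp}
There are $\theta>0$ and $p_0>3$, depending only on $d$ and $\delta$, such that the following holds under Assumption \ref{ass} $(\theta)$. Let $3\le p\le p_0$, $q\ge p$, and $q>d+1$. If $u\in W^{1,2}_q(Q_2)$ satisfies \eqref{eq}, then
\begin{equation}\label{main}
\|u\|_{W^{1,2}_p(Q_1)}\le N\|f\|_{L_q(Q_2)}+N\sup_{Q_2}|u|,
\end{equation}
where $N=N(d,\delta,p,q,R_0)$.
\end{theorem}

\begin{proof}
Take $\theta$ from case (I) of Theorem \ref{thmw}. Let $Q$ have radius $r$, and let $2Q$ be admissible. By \eqref{poinc}, the equation, and Lemma \ref{lin}, there is an affine function $\ell(x)$ such that
$$
r^{-2}\sup_{2Q}|u-\ell|\le N(|D^2u|)_{4Q}+N\inf_{4Q}\Phi.
$$
Applying Theorem \ref{thmw} to $u-\ell$, we obtain the reverse H\"older inequality
$$
(|D^2u|^3)_Q^{1/3}\le N(|D^2u|)_{4Q}+N(\Phi^3)_{4Q}^{1/3},\qquad N=N(d,\delta).
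$$
By the parabolic version of Gehring's lemma \cite{GS}, there is $p_0=p_0(d,\delta)>3$ such that, for $3\le p\le p_0$ and the same cylinders,
$$
(|D^2u|^p)_Q^{1/p}\le N(|D^2u|^3)_{4Q}^{1/3}+N(\Phi^p)_{4Q}^{1/p}.
$$
Cover $Q_1$ by cylinders of radius $R_0/16$ centered in $Q_1$, and estimate the first term on the right by Theorem \ref{thmw}. Since $q\ge p$ and $q>d+1$,
$$
\|\Phi\|_{L_p(Q_2)}\le N\|\Phi\|_{L_q(Q_2)}\le N\|f\|_{L_q(Q_2)}.
$$
This gives the bound for $D^2u$. The bound for $\partial_tu$ follows from the equation, and that for $Du$ by interpolation.
\end{proof}

\begin{theorem}\label{thmmixed}
Let $2<s<\infty$, $q\ge s$, and $q>d+1$. There is $\theta=\theta(d,\delta,s)>0$ such that, under Assumption \ref{ass} $(\theta)$, every solution $u\in W^{1,2}_q(Q_2)$ of \eqref{eq} satisfies
$$
\Big(\int_{-1}^1\big\||\partial_tu(t,\cdot)|+|D^2u(t,\cdot)|\big\|_{L_2(B_1)}^s\,dt\Big)^{1/s}
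\le N\|f\|_{L_q(Q_2)}+N\sup_{Q_2}|u|,
$$
where $N=N(d,\delta,s,q,R_0)$.
\end{theorem}

\begin{proof}
Put $\kappa=s/(s-2)$ and $\tau=(1+\kappa)/2\in(1,\kappa)$. Take $g(t)\ge0$ with $\|g\|_{L_\kappa(\bR)}=1$, and let $w^\tau$ be the one-dimensional maximal function of $g^\tau$. Then $g\le w$ and $\|w\|_{L_\kappa(\bR)}\le N(s)$. By the Coifman--Rochberg theorem, $w\in A_1(\bR)$ with a constant depending only on $s$. Hence $w$, regarded as a function of $(t,x)$, belongs to $A_{2/\sigma}$ with $K_0=K_0(s)$. Also, $D^2u\in L_2(Q_2,w)$ by H\"older's inequality.

Case (II) of Theorem \ref{thmw}, a covering of $Q_1$, and H\"older's inequality now give
$$
\int_{Q_1}|D^2u|^2g\,dz\le N\int_{Q_2}\Big(\Phi^2+\sup_{Q_2}|u|^2\Big)w\,dz
\le N\|\Phi\|_{L_s(Q_2)}^2+N\sup_{Q_2}|u|^2.
$$
Take the supremum over $g$ and use $\|\Phi\|_{L_s(Q_2)}\le N\|f\|_{L_q(Q_2)}$. The time derivative is again estimated from the equation.
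\end{proof}

\section{Solvability}\label{sec6}

In this section $\theta$ and $p_0$ are taken from Theorem \ref{thmLp}, and Assumption \ref{ass} $(\theta)$ is in force.

\begin{theorem}\label{thmD}
Let $\Omega\subset\bR^d$ be a bounded smooth domain and $\Omega_T=(0,T)\times\Omega$. Let $3\le p\le p_0$, $q\ge p$, $q>d+1$, $f\in L_q(\Omega_T)$, and $g\in C(\bar\Omega_T)$. Then there is a function
$$
u\in C(\bar\Omega_T)\cap W^{1,2}_{p,\loc}(\Omega_T)
$$
that satisfies \eqref{eq} a.e. and equals $g$ on the parabolic boundary. If $d\le2$, it is unique in this class.
\end{theorem}

\begin{proof}
Let $F_n$ be the standard mollifications of $F$ in $(t,x)$. They are averages of translates of $F$, so they satisfy Assumption \ref{ass} $(\theta)$ with the same $R_0$. In addition,
$$
|F_n(M,z)-F_n(M,z')|\le N_n|M|\,|z-z'|.
$$
For such convex operators the Dirichlet problem with data $f$ and $g$ has a solution $u_n\in C(\bar\Omega_T)\cap W^{1,2}_{q,\loc}(\Omega_T)$; see \cite{CKS}. The Aleksandrov estimate, the usual barriers, and Lemma \ref{lin} show that the $u_n$ are bounded and equicontinuous in $\bar\Omega_T$; see \cite{CKS} again. A subsequence therefore converges uniformly to a function $u$ with the required boundary values.

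By Theorem \ref{thmLp} and scaling, the $u_n$ are bounded in $W^{1,2}_{p,\loc}(\Omega_T)$. So $u$ belongs to this space. Lemma \ref{conv}, with $c_n=0$ and $G_n=F_n+f$, gives $D^2u_n\to D^2u$ in $L_{1,\loc}$. For a.e. $z$ we have $F_n(M,z)\to F(M,z)$ for all $M$. Hence $F_n(D^2u_n,z)\to F(D^2u,z)$ in $L_{1,\loc}$, and $u$ satisfies \eqref{eq}.

If $d\le2$, then $p\ge d+1$. The difference of two solutions satisfies a homogeneous linear equation with $\bS_\delta$-valued coefficients, so it vanishes by the Aleksandrov estimate.
\end{proof}

\begin{theorem}\label{thmC}
Let $d\le2$, $3<p\le p_0$, $0<T<\infty$, and $\Pi=(0,T)\times\bR^d$. For each $f\in L_p(\Pi)$ there is a unique $u\in W^{1,2}_p(\Pi)$ that satisfies \eqref{eq} and $u(0,\cdot)=0$. Moreover,
$$
\|u\|_{W^{1,2}_p(\Pi)}\le N(\delta,p,R_0,T)\|f\|_{L_p(\Pi)}.
$$
\end{theorem}

\begin{proof}
Extend $f$ by zero. Theorem \ref{thmD} with $q=p$ gives a solution $u_R$ in $(-5,T+5)\times B_R$ with zero boundary data. It vanishes for $t\le0$ by the Aleksandrov estimate.

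For $x_0\in\bR^d$ put $\rho(x)=\exp(-\sqrt{1+|x-x_0|^2})$. The function $\rho u_R$ satisfies a linear equation with $\bS_\delta$-valued leading coefficients, bounded lower-order coefficients, and free term $\rho f$. For such equations and $p\ge d+1$, Krylov's estimate \cite[Chapter 3]{Kr87} gives
$$
\sup|\rho u_R|\le N\|\rho f\|_{L_p(\Pi)},
$$
with $N$ independent of $R$ and $x_0$. Combining this with \eqref{main} for $q=p$, we get
$$
\|u_R\|^p_{W^{1,2}_p(Q_1(t_0,x_0))}\le N\int_\Pi e^{-p|x-x_0|}|f|^p\,dz
$$
for $t_0\in[0,T]$ and $|x_0|<R-3$. Integration in $(t_0,x_0)$ yields
$$
\|u_R\|_{W^{1,2}_p((0,T)\times B_{R-4})}\le N\|f\|_{L_p(\Pi)}.
$$
We let $R\to\infty$ along a subsequence and use Lemmas \ref{lin} and \ref{conv} as in the previous proof. This gives a solution with the stated bound.

By the embedding theorem, functions in $W^{1,2}_p(\Pi)$ tend to zero uniformly in $t$ as $|x|\to\infty$. Uniqueness therefore follows from the Aleksandrov estimate on the sets $(0,T)\times B_R$.
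\end{proof}

\begin{remark}
Some restriction on $d$ is needed for uniqueness in the class of Theorem \ref{thmD}, even for constant coefficients. This is shown by Pucci's classical example. Let $d\ge4$, $F(M)=\max_{a\in\bS_\delta}a^{ij}M_{ij}$, and $\alpha=1-(d-1)\delta^2$. For small $\delta$, the function $-|x|^\alpha$ is continuous, belongs to $W^{1,2}_{3,\loc}$, and satisfies $\partial_tu=F(D^2u)$ a.e. It differs from the classical solution in $(0,T)\times B_1$ with the same boundary data.
\end{remark}

\end{document}
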